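\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\tp{\mathsf{T}}
\def\one{\bm{1}}
\def\ee{\bm{e}}
\def\<{\langle}
\def\>{\rangle}

\title[Brouwer's connectivity conjecture]{A cross-independence approach to\\ Brouwer's connectivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a connected relation of valency $k$ in a symmetric association scheme on $n$ points. Brouwer conjectured that the vertex connectivity of $\Gamma$ is $k$. We prove this for all but finitely many primitive schemes. More generally, every counterexample has a quotient of bounded order that is again a counterexample, so the conjecture is reduced to finitely many schemes, which we leave open. We also prove the conjecture whenever $n/k$ is large or each edge lies in at most $k/9$ triangles, and we show that the connectivity always exceeds $3k/4$. For unions of relations we obtain the sharp lower bound $2(k+1)/3$. The main tool is the block matrix of a cross-independent pair, including its diagonal blocks.
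\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega$ be a set of $n$ points. A (symmetric) association scheme on $\Omega$ is a partition of $\Omega\times\Omega$ into symmetric relations $R_0,R_1,\ldots,R_d$, where $R_0$ is the diagonal, such that for $(x,y)\in R_l$ the number $p^l_{ij}$ of points $z$ with $(x,z)\in R_i$ and $(z,y)\in R_j$ depends only on $i,j,l$. For $l\geq1$, the relation $R_l$ is a regular graph on $\Omega$. For a connected graph $G$, let $\kappa(G)$ denote its vertex connectivity, that is, the least number of vertices whose removal disconnects $G$. As usual, $\kappa(K_{k+1})=k$.

A graph of valency $k$ has $\kappa\leq k$, and symmetry forces $\kappa$ to be close to $k$. Mader \cite{M} and Watkins \cite{W} showed that a connected non-complete vertex-transitive graph has $\kappa\geq 2(k+1)/3$, and that $\kappa=k$ if the graph is also edge-transitive. Their arguments move a minimum cut around by automorphisms, so they do not apply when only combinatorial regularity is assumed. In that setting, Brouwer and Mesner \cite{BM} treated strongly regular graphs, and Brouwer and Koolen \cite{BK} extended their result as follows.

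\begin{thm}[\cite{BK,BM}]\label{thm:drg}
A distance-regular graph of valency $k$ has vertex connectivity $k$.
\end{thm}

\noindent
In 1996, Brouwer proposed that the same is true in every association scheme.

\begin{conj}[\cite{B}]\label{conj}
Let $\Gamma$ be a connected relation of valency $k$ in an association scheme. Then $\kappa(\Gamma)=k$.
\end{conj}

\noindent
Evdokimov and Ponomarenko \cite{EP} verified the conjecture under an additional closure condition on the scheme. Kodalen and Martin \cite{KM} obtained lower bounds, mainly for diameter two, and proved that only polygons have a disconnecting set of size two. The weaker statement for edge connectivity was conjectured by Godsil \cite{G}, and a proof of it was given recently by Sun, Yang, and Xu \cite{SYX}. For the vertex connectivity of a general relation, we know of no earlier lower bound that is linear in $k$.

By a \emph{congruence} we mean an equivalence relation on $\Omega$ that is a union of some of the $R_l$. Its classes are called \emph{fibres}. The scheme is \emph{primitive} if its only congruences are $R_0$ and $\Omega\times\Omega$. If a congruence has at least two fibres, then the image of a connected relation $\Gamma$ is a connected relation $\bar\Gamma$ in the quotient scheme on the set of fibres, see \cite[Section 2.4]{BCN}. We call $\bar\Gamma$ a \emph{quotient} of $\Gamma$. Our main result settles Conjecture~\ref{conj} for all large primitive schemes, and reduces the general case to a finite problem.

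\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that every counterexample to Conjecture~\ref{conj} has a quotient with at most $n_0$ vertices that is also a counterexample. In particular, the following hold.
\begin{enumerate}
\item The conjecture is true for every primitive scheme with $n>n_0$.
\item If the conjecture is true for all schemes with $n\leq n_0$, then it is true for all schemes.
\end{enumerate}
\end{thm}

\noindent
This falls short of the full conjecture: $n_0$ is effective, but it is far too large for the remaining schemes to be enumerated. Note that primitivity cannot be dropped from (i) without proving the whole conjecture, because replacing each vertex of a counterexample by an independent set of a fixed size gives another counterexample.

Let $\lambda=p^1_{11}$ be the number of triangles on an edge of $\Gamma=(\Omega,R_1)$. Our next two results hold for schemes of every order, primitive or not.

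\begin{thm}\label{thm:explicit}
Let $\Gamma$ be a connected relation of valency $k$ in an association scheme. Then the following hold.
\begin{enumerate}
\item We have $\kappa(\Gamma)\geq k-\lambda/2$ and $\kappa(\Gamma)>3k/4$.
\item If $\lambda\leq k/9$ or $\lambda\geq 3k/4-1$, then $\kappa(\Gamma)=k$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sparse}
There is an absolute constant $C$ such that Conjecture~\ref{conj} is true whenever $n\geq Ck$.
\end{thm}

The same method shows that the Mader--Watkins bound holds in association schemes.

\begin{thm}\label{thm:union}
Let $G$ be a connected non-complete graph of valency $k$ whose edge set is a union of relations of an association scheme. Then $\kappa(G)\geq 2(k+1)/3$.
\end{thm}

\noindent
Equality holds for the lexicographic products $C_m[K_t]$ with $m\geq4$.

Section~\ref{sec2} contains the proofs of Theorems~\ref{thm:explicit} and \ref{thm:union}. Theorem~\ref{thm:sparse} is proved in Section~\ref{sec3}, and Theorem~\ref{thm:main} in Section~\ref{sec4}.

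We close the introduction by explaining where the method comes from. The two sides of a vertex cut form a cross-independent pair, that is, no edge joins them. The usual eigenvalue bounds for such a pair exploit only this absence of edges. In their work on cross $2$-intersecting families, Tanaka and Tokushige \cite{TT}, building on \cite{ST}, encode a cross-independent pair as a $2\times2$ block matrix and study it through the Bose--Mesner algebra. They get past the eigenvalue bound by using the non-negativity of the diagonal blocks, which describe the pairs inside each set. We apply this idea to vertex cuts. Since the eigenvalues of a general scheme are unknown, we replace their semidefinite constraint by three-point inequalities that tie the diagonal blocks to the off-diagonal one. The resulting estimates are related to the isoperimetric arguments of Babai and Szegedy \cite{BS} and of Coulhon and Saloff-Coste \cite{CS}.

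\section{The general setting}\label{sec2}
For a graph on $\Omega$, let $N(x)$ be the neighbourhood of $x$, and let $N[x]=N(x)\cup\{x\}$. For $U\subset\Omega$, let $\one_U$ be its characteristic vector, let $\partial U$ be the set of vertices outside $U$ having a neighbour in $U$, and let $e(U)$ be the number of edges leaving $U$. A function $g$ on $\Omega$ is \emph{$\epsilon$-Lipschitz} if $|g(y)-g(z)|\leq\epsilon$ for every edge $yz$. We write $t_+=\max\{t,0\}$.

\subsection{Corresponding block matrix}
Let $A_l$ and $k_l$ be the adjacency matrix and the valency of $R_l$. The $A_l$ span a commutative algebra, the Bose--Mesner algebra. Let $U_1,U_2\subset\Omega$ be disjoint sets of sizes $u_1,u_2$, and define
\[
X=\begin{bmatrix}X_{11}&X_{12}\\X_{21}&X_{22}\end{bmatrix},\qquad
X_{ij}=\sum_{l=0}^d\frac{\one_{U_i}^\tp A_l\one_{U_j}}{k_l}\,A_l.
\]
Thus $\frac1nX_{ij}$ is the orthogonal projection of $\one_{U_i}\one_{U_j}^\tp$ onto the Bose--Mesner algebra. All the blocks are symmetric, and $X_{12}=X_{21}$. We write $X_{ij}(x,y)$ for the $(x,y)$-entry of $X_{ij}$.

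\begin{prop}\label{prop:X}
For $i,j\in\{1,2\}$ and $x,y,z\in\Omega$, the following hold.
\begin{enumerate}
\item The block $X_{ij}$ is entrywise non-negative, and its row sums are $u_iu_j$. Moreover, $X_{ii}(x,x)=u_i$ and $X_{12}(x,x)=0$.
\item $X_{ii}(x,y)+X_{12}(x,z)\leq u_i+X_{12}(y,z)$.
\item $X_{12}(x,y)\leq u_i-X_{ii}(x,y)\leq u_i$.
\item $\sum_{w\in\Omega}\min\{X_{11}(x,y),X_{12}(x,w),X_{12}(y,w)\}\geq u_2X_{11}(x,y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (i) is immediate from the definition. Given $(x,y,z)$, choose $(x',y',z')$ uniformly at random among the triples whose three pairs lie in the same relations as the corresponding pairs of $(x,y,z)$. By the definition of a scheme, each of the three random pairs is uniformly distributed on its relation. Hence $X_{ij}(x,y)=n\Pr[x'\in U_i,\,y'\in U_j]$, and similarly for the other two pairs.

For (ii) we may assume that $i=1$. Let $a,b,c$ be the indicators of the events $x'\in U_1$, $y'\in U_1$, $z'\in U_2$. Then $ab+ac\leq a+bc$, and we take expectations. Item (iii) follows from (ii) with $z=y$, together with $X_{ii}\geq0$.

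For (iv), take $z=w$. The minimum is at least $n\Pr[x',y'\in U_1,\,z'\in U_2]$. If $w$ is chosen uniformly from $\Omega$, then $z'$ is uniform on $\Omega$ and independent of $(x',y')$. So these lower bounds add up to $u_2X_{11}(x,y)$.
\end{proof}

\subsection{Preliminaries}
The rows of $X_{12}$ will be Lipschitz functions, and we bound their sums as follows.

\begin{prop}\label{prop:lip}
Let $G$ be a connected non-complete graph on $\Omega$, and let $0<\epsilon\leq\kappa(G)/2$. Suppose that $g\geq0$ is $\epsilon$-Lipschitz, has maximum $M$, and vanishes on at least $w>0$ vertices. Then
\[
\sum_{z\in\Omega}g(z)\leq M(n-w+\epsilon-M).
\]
\end{prop}

\begin{proof}
For $t\geq0$, let $L_t=\{z:g(z)\leq t\}$. If $t+\epsilon<M$, then $L_t\cup\partial L_t\subset L_{t+\epsilon}\neq\Omega$. So $\partial L_t$ disconnects $G$, and $|L_{t+\epsilon}|\geq|L_t|+2\epsilon$. Hence $|L_t|\geq w+2\epsilon\lfloor t/\epsilon\rfloor$ for $0\leq t<M$. Writing $M=m\epsilon+r$ with $m$ an integer and $0\leq r<\epsilon$, we have
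\[
\int_0^M2\epsilon\lfloor t/\epsilon\rfloor\,dt=M(M-\epsilon)+r(\epsilon-r)\geq M(M-\epsilon).
\]
The result now follows from $\sum_zg(z)=\int_0^M(n-|L_t|)\,dt$.
\end{proof}

A \emph{minimum cut} of $G$ is a partition $\Omega=U_1\sqcup S\sqcup U_2$ in which $U_1,U_2$ are non-empty and cross-independent, and $|S|=\kappa(G)$. By minimality, every vertex of $S$ has neighbours in both $U_1$ and $U_2$.

\subsection{Proof of Theorem~\ref{thm:union}}\label{sec:union}
Take a minimum cut, and write $\kappa=\kappa(G)$. Let $xy$ be an edge of $G$, say $(x,y)\in R_l$. Then $X_{12}(x,y)=0$, and
\[
u_i-X_{ii}(x,y)=\one_{U_i}^\tp A_l\one_S/k_l\qquad(i=1,2).
\]
These two numbers have sum at most $\kappa$. By Proposition~\ref{prop:X}\,(ii), each of them is an upper bound for $|X_{12}(x,z)-X_{12}(y,z)|$. So every row $g$ of $X_{12}$ is $\frac\kappa2$-Lipschitz. Moreover, $g$ vanishes on at least $k+1$ vertices and has sum $u_1u_2$, and its maximum satisfies $0<M\leq\min\{u_1,u_2\}$ by Proposition~\ref{prop:X}\,(iii). Since $n=u_1+u_2+\kappa$, Proposition~\ref{prop:lip} gives
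\[
0\leq(u_1-M)(u_2-M)\leq M\left(\tfrac32\kappa-k-1\right),
\]
and the theorem follows.
\qed

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{sec:notation}
From now on, $\Gamma=(\Omega,R_1)$ is connected, $A=A_1$, $k=k_1$, and $\kappa=\kappa(\Gamma)$. When $\kappa<k$, we fix a minimum cut $(U_1,S,U_2)$ with block matrix $X$, and we set
\[
p=k-1-\lambda,\qquad q=2k-\lambda-\kappa,\qquad \sigma_i=e(U_i)/k\quad(i=1,2).
\]
Then $q\geq p+2$ and $\sigma_1+\sigma_2\leq\kappa$. For every edge $xy$ we have
\[
|N(x)\setminus N[y]|=p,\qquad |N(x)\cup N(y)|=\kappa+q,\qquad X_{ii}(x,y)=u_i-\sigma_i.
\]
As in Section~\ref{sec:union}, the rows of $X_{12}$ are $\min\{\sigma_1,\sigma_2\}$-Lipschitz.

\begin{lemma}\label{lem:cut}
Suppose that $\kappa<k$. Then the following hold for $i=1,2$.
\begin{enumerate}
\item $u_i\geq q$.
\item $q/2\leq\sigma_i\leq\kappa p/k$.
\item $p>k/4$.
\end{enumerate}
\end{lemma}

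\begin{proof}
Since $|S|<k$, the set $U_i$ contains an edge $xy$. Then $N(x)\cup N(y)\subset U_i\cup S$, which gives (i).

Every $z\in S$ has a neighbour $y\in U_2$, and $N(z)\cap U_1\subset N(z)\setminus N[y]$. So $e(U_1)\leq\kappa p$, and likewise $e(U_2)\leq\kappa p$. For the lower bound in (ii), we may assume that $\sigma_1\leq\sigma_2$. Fix an edge $xy$ and put $\alpha=X_{11}(x,y)=u_1-\sigma_1$, which is positive because $U_1$ contains an edge. The function
\[
g(z)=\min\{\alpha,X_{12}(x,z),X_{12}(y,z)\}
\]
is $\sigma_1$-Lipschitz, where $0<\sigma_1\leq\kappa/2$, and it vanishes on the $\kappa+q$ vertices of $N(x)\cup N(y)$. By Proposition~\ref{prop:X}\,(iii) and (iv), its sum is at least $\alpha u_2$ and its maximum satisfies $0<M\leq\min\{\alpha,u_2\}$. Since $n=\alpha+\sigma_1+u_2+\kappa$, Proposition~\ref{prop:lip} gives
\[
0\leq(\alpha-M)(u_2-M)\leq M(2\sigma_1-q).
\]
This proves (ii).

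For (iii), suppose that $p\leq k/4$. We use a standard count for edge-regular graphs, cf.\ \cite[Section 1.4]{BCN}. If $xyz$ is a geodesic, then $x$ and $z$ have at least $k+1-2p>k/2$ common neighbours in $N[y]$. If it extended to a geodesic $xyzw$, then all of them would lie in $N(z)\setminus N[w]$, which has only $p$ elements. So $\Gamma$ has diameter two. Counting the $kp$ edges that leave $N[x]$, we get $n-k-1\leq2p$. But (i) gives $n\geq\kappa+2q=k+1+p+q>k+1+2p$, a contradiction.
\end{proof}

We now prove part (i) of the theorem. We may assume that $\kappa<k$. By Lemma~\ref{lem:cut}\,(ii) we have $q\leq\sigma_1+\sigma_2\leq\kappa$, that is, $2\kappa\geq2k-\lambda=k+1+p$. This is the first bound, and it implies the second if $p\geq k/2$. If $p<k/2$, then we use $q\leq2\kappa p/k$ instead, and obtain
\[
\kappa\geq\frac{k(k+1+p)}{k+2p}>\frac{3k}4.
\]

In part (ii), the case $\lambda\geq3k/4-1$ follows from Lemma~\ref{lem:cut}\,(iii). So suppose that $\lambda\leq k/9$ and $\kappa<k$. Then $\lambda>0$ by part (i). Put $h=\kappa/2$, and note that
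\begin{equation}\label{eq:hq}
h<\frac k2,\qquad q>\frac{8k}9,\qquad q-h>\frac{7k}{18}.
\end{equation}
Fix $x\in\Omega$, let $g(z)=X_{12}(x,z)$, and let $M=\max g\leq\min\{u_1,u_2\}$. By Lemma~\ref{lem:cut}\,(i),
\begin{equation}\label{eq:Delta}
\Delta:=u_1u_2-(n-\kappa)M+M^2=(u_1-M)(u_2-M)\geq(q-M)_+^2.
\end{equation}
Expanding $A^2$ in the basis $A_0,\ldots,A_d$, we get
\[
\sum_{z\in\Omega}(A^2)_{x,z}\,g(z)=\one_{U_1}^\tp A^2\one_{U_2}
=\sum_{y\in S}|N(y)\cap U_1|\,|N(y)\cap U_2|\leq\frac{\kappa k^2}4.
\]
The function $g$ vanishes on $N[x]$. The numbers $(A^2)_{x,z}$ with $z\notin N[x]$ lie between $0$ and $k$, and their sum is $kp$. Hence, for $t\geq0$,
\begin{equation}\label{eq:low}
\begin{aligned}
\sum_{z\in\Omega}(t-g(z))_+&\geq(k+1)t+\frac1k\sum_{z\notin N[x]}(A^2)_{x,z}(t-g(z))\\
&\geq(\kappa+q)t-\frac{hk}2.
\end{aligned}
\end{equation}

First, assume that $M\leq h$. For $t=M$, the left side of \eqref{eq:low} is $nM-u_1u_2$, so $\Delta\leq M^2-qM+hk/2$. With \eqref{eq:Delta}, this gives $q(q-M)\leq hk/2<k^2/4$. But $q(q-M)>\frac{28}{81}k^2$ by \eqref{eq:hq}, a contradiction.

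Next, assume that $M=h+r$ with $r>0$. The function $(g-h)_+$ is $h$-Lipschitz, has maximum $r$, and vanishes within distance two of $x$. In particular, it vanishes on $N(x)\cup N(y)\cup N(z)$, where $xyz$ is a triangle, and this set has at least $3k-3\lambda\geq8k/3$ elements. We sum the identity $g=h-(h-g)_++(g-h)_+$, and apply \eqref{eq:low} and Proposition~\ref{prop:lip}. This yields
\[
u_1u_2\leq nh-(\kappa+q)h+\frac{hk}2+r\left(n-\frac{8k}3+h-r\right).
\]
Therefore, by \eqref{eq:hq},
\[
\Delta\leq h\left(h+\frac k2-q\right)-r\left(\frac{8k}3-5h\right)\leq\frac{k^2}{18}-\frac{kr}6.
\]
Since $t_+^2\geq\frac{kt}6-\frac{k^2}{144}$ for all real $t$, \eqref{eq:Delta} gives $\Delta\geq\frac k6(q-h-r)-\frac{k^2}{144}$. The two estimates imply $q-h\leq3k/8$, which contradicts \eqref{eq:hq}.
\qed

\section{The sparse setting}\label{sec3}
\subsection{Preliminaries}
We use two standard properties of vertex boundaries, which also underlie \cite{M,W}.

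\begin{fact}\label{fact:sub}
\begin{enumerate}
\item If $0<|U|\leq n-\kappa$, then $|\partial U|\geq\kappa$.
\item $|\partial(U\cup W)|+|\partial(U\cap W)|\leq|\partial U|+|\partial W|$ for all $U,W\subset\Omega$.
\end{enumerate}
\end{fact}

A long polygon has large sets with small boundary. The next lemma shows that this cannot happen in a relation that has triangles.

\begin{lemma}\label{lem:iso}
Suppose that $\lambda>0$, and let $k\leq|U|\leq n/2$. Then
\[
e(U)\geq\frac{k^2}{20}\left(\frac{|U|}k\right)^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $D$ be the diameter of $\Gamma$, and let $B_r(x)$ be the ball of radius $r$ about $x$. The distance between two points depends only on their relation. So $\beta_r=|B_r(x)|$ does not depend on $x$, and $\epsilon_r=|B_r(x)\setminus B_r(y)|$ is the same for all edges $xy$. Double counting gives $e(B_r(x))=k\epsilon_r$. The balls of radius $r$ about the ends of a geodesic of length $2r+1$ are disjoint, and hence
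\begin{equation}\label{eq:ball1}
\beta_r\leq(2r+1)\epsilon_r\qquad\text{if }2r+1\leq D.
\end{equation}

A triangle with an edge leaving $B_i(x)$ has exactly two such edges, and its vertices are at distance $i$ or $i+1$ from $x$. So there are $\lambda k\epsilon_i/2$ such triangles, and different values of $i$ give different triangles. Every vertex lies in $\lambda k/2>0$ triangles. Therefore
\begin{equation}\label{eq:ball2}
\beta_{r+1}\geq3T_r,\qquad\text{where }T_r=\epsilon_0+\cdots+\epsilon_r.
\end{equation}
We claim that $3T_r\geq k(\frac{r+2}3)^{3/2}$ for $1\leq r\leq(D-1)/2$. For $r=1$ this follows from \eqref{eq:ball1}. For $r\geq2$, \eqref{eq:ball1} and \eqref{eq:ball2} give
\[
\frac{T_r}{T_{r-1}}\geq1+\frac3{2r+1}\geq\left(\frac{r+2}{r+1}\right)^{3/2},
\]
where the last step is the inequality $4(r+1)^3\geq(r+2)(2r+1)^2$. This proves the claim. Thus $\beta_j\geq k(\frac{j+1}3)^{3/2}$ for $1\leq j\leq(D+1)/2$, the case $j=1$ being trivial. Taking $j=\lceil r/2\rceil$, we get
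\begin{equation}\label{eq:growth}
\beta_r\geq k\left(\frac{r+2}6\right)^{3/2}\qquad(1\leq r\leq D).
\end{equation}

Now let $r$ be the least positive integer with $\beta_r\geq2|U|$. Then $r\leq6(2|U|/k)^{2/3}$; this is clear if $r=1$, and follows from \eqref{eq:growth} for $\beta_{r-1}$ otherwise. Let $X'$ be the block matrix of the pair $(U,\Omega\setminus U)$. Here $X'_{11}(x,y)+X'_{12}(x,y)=|U|$ for all $x,y$, and $X'_{12}$ equals $e(U)/k$ on edges. By Proposition~\ref{prop:X}\,(ii), the rows of $X'_{12}$ are $\frac{e(U)}k$-Lipschitz. Since $X'_{11}$ is non-negative,
\[
|U|^2\geq\sum_{y\in B_r(x)}X'_{11}(x,y)\geq\beta_r\left(|U|-\frac{r\,e(U)}k\right).
\]
Hence $e(U)\geq k|U|/(2r)$, and the lemma follows because $12\cdot2^{2/3}<20$.
\end{proof}

Let $C_1=40^3$. Since $e(U)\leq k|\partial U|$, Lemma~\ref{lem:iso} shows that, when $\lambda>0$,
\begin{equation}\label{eq:small}
|U|\leq n/2\ \text{ and }\ |\partial U|\leq2k\quad\text{imply}\quad|U|\leq C_1k.
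\end{equation}

\subsection{Proof of Theorem~\ref{thm:sparse}}
Suppose that $\kappa<k$ and $n\geq Ck$, where $C$ is sufficiently large. The constants in the $O$-notation below are absolute and do not depend on $C$. We keep the notation of Section~\ref{sec:notation}, and label the sides so that $u_1\leq u_2$. By Theorem~\ref{thm:explicit} we have $\lambda>0$, and so $u_1\leq C_1k$ by \eqref{eq:small}. We will use the diagonal block $X_{11}$ to place an almost minimum cut around every vertex, and then merge these cuts to contradict \eqref{eq:small}.

Let $\alpha=u_1-\sigma_1$ be the value of $X_{11}$ on edges. We first show that
\begin{equation}\label{eq:alpha}
\alpha>k/72.
\end{equation}
Choose $x\in U_1$ with the least number $\delta$ of neighbours in $U_1$. Then $\delta\leq k\alpha/u_1<4\alpha$, because $u_1\geq q>p>k/4$ by Lemma~\ref{lem:cut}. Each of the $k-\delta$ neighbours of $x$ in $S$ has at most $p+1+\delta$ neighbours in $U_1\cup U_2$, and $S$ has at most $\delta-1$ other vertices. Hence $\sigma_1+\sigma_2\leq p+2\delta$. Lemma~\ref{lem:cut} also gives $\sigma_1\geq q-\alpha$ and $\sigma_2\geq q/2$. So $9\alpha>\alpha+2\delta>q/2>k/8$, which proves \eqref{eq:alpha}.

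\begin{lemma}\label{lem:local}
For every $x\in\Omega$ there is a set $W(x)\supset N[x]$ with $|W(x)|=O(k)$ and $|\partial W(x)|\leq\kappa+O(k^2/n)$.
\end{lemma}

\begin{proof}
For $0<t<u_1$, let $W_t=\{y:X_{11}(x,y)>t\}$. By Proposition~\ref{prop:X}\,(i), we have $x\in W_t$ and $|W_t|\leq u_1^2/t$. Let $z\in\partial W_t$, and let $y\in W_t$ be a neighbour of $z$. Since $X_{12}(y,z)=0$, Proposition~\ref{prop:X}\,(ii) gives
\[
X_{11}(x,z)\leq t<X_{11}(x,y)\leq u_1-X_{12}(x,z).
\]
Using Proposition~\ref{prop:X}\,(i) and (iii), we obtain
\[
\int_0^{u_1}|\partial W_t|\,dt\leq\sum_{z\in\Omega}\bigl(u_1-X_{11}(x,z)-X_{12}(x,z)\bigr)=u_1\kappa.
\]
Let $t_0=2u_1^2/n=O(k^2/n)$. Since $C$ is large, $t_0\leq\alpha/2$ by \eqref{eq:alpha}. For $t_0\leq t<u_1$ we have $|W_t|\leq n/2$, and so $|\partial W_t|-\kappa\geq0$ by Fact~\ref{fact:sub}\,(i). The integral of $|\partial W_t|-\kappa$ over this range is at most $\kappa t_0$. Hence there is some $t$ with $\alpha/2\leq t<\alpha$ and
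\[
|\partial W_t|-\kappa\leq2\kappa t_0/\alpha=O(k^2/n).
\]
For this $t$ we have $N[x]\subset W_t$ and $|W_t|\leq2u_1^2/\alpha=O(k)$.
\end{proof}

We now choose vertices $y_1,y_2,\ldots$, and put $Z_i=N[y_1]\cup\cdots\cup N[y_i]$. Let $y_1$ be arbitrary. As long as $|Z_i|\leq C_1k$, Lemma~\ref{lem:iso} gives $e(Z_i)\geq k^2/20$, so we can choose $y_{i+1}\in Z_i$ with at least $k/(20C_1)$ neighbours outside $Z_i$. Thus $|Z_m|>C_1k$ for some $m\leq20C_1^2$.

Let $Y_i=W(y_1)\cup\cdots\cup W(y_i)\supset Z_i$. Then $|Y_m|=O(k)$, and so $|Y_m|\leq n/2$. For $i<m$, the set $Y_i\cap W(y_{i+1})$ contains $y_{i+1}$, so Fact~\ref{fact:sub} gives
\[
|\partial Y_{i+1}|\leq|\partial Y_i|+|\partial W(y_{i+1})|-\kappa.
\]
It follows that $|\partial Y_m|\leq\kappa+O(k^2/n)\leq2k$. Since $|Y_m|>C_1k$, this contradicts \eqref{eq:small}.
\qed

\section{The dense setting}\label{sec4}
\subsection{Preliminaries}
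All the fibres of a congruence have the same size $f$. The orthogonal projection $\Pi$ onto the vectors that are constant on fibres belongs to the Bose--Mesner algebra. We call two fibres \emph{adjacent} if an edge of $\Gamma$ joins them. Since $\Gamma$ is a single connected relation, a fibre is adjacent to itself only when it is the whole of $\Omega$.

\begin{fact}\label{fact:quot}
We have $A\Pi=\rho\hat A$, where $k/n\leq\rho\leq1$, and $\hat A$ is the $0,1$-matrix on $\Omega$ whose ones mark the pairs lying in adjacent fibres. In other words, if $F$ and $F'$ are adjacent fibres, then each vertex of $F$ has exactly $\rho f$ neighbours in $F'$.
\end{fact}

\noindent
Indeed, $A\Pi=\Pi A\Pi$ is constant on each block $F\times F'$. It also lies in the Bose--Mesner algebra, so it takes a single value $\rho$ on $R_1$. Its row sums are $k$, whence $\rho\geq k/n$.

Let $\theta$ be an eigenvalue of $A$, let $E$ be the orthogonal projection onto its eigenspace, and let $\ee_x$ be the $x$-column of $E$. The matrix $E$ is a polynomial in $A$, so $\<\ee_x,\ee_y\>=E_{x,y}$ depends only on the relation containing $(x,y)$. In particular, the $\ee_x$ have the same non-zero length, and the condition $\ee_x=\ee_y$ defines a congruence. We call it the \emph{$\theta$-congruence}. Every $\theta$-eigenvector is constant on its fibres.

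\begin{lemma}\label{lem:few}
Let $\theta\neq0$ have multiplicity $m$, and suppose that $n\leq Ck$. Then the number of fibres of the $\theta$-congruence is bounded in terms of $m$ and $C$.
\end{lemma}

\begin{proof}
Let $c$ be the value of $E$ on $R_1$, and let $H(x)=\{y:\<\ee_x,\ee_y\>=c\}$. Then $N(x)\subset H(x)$. We claim that
\begin{equation}\label{eq:gap}
|H(x)\setminus H(x')|\geq k/m\qquad\text{if }\ee_x\neq\ee_{x'}.
\end{equation}
Suppose that $(x,x')\in R_j$ and $|H(x)\setminus H(x')|<k/m$. Then the same inequality holds for every pair in $R_j$. List the component of $x$ in $R_j$ as $x_0=x,x_1,\ldots,x_s$, so that each $x_i$ with $i\geq1$ is $R_j$-related to an earlier point. Let $H_i=H(x_0)\cap\cdots\cap H(x_i)$. Then $|H_{i-1}\setminus H_i|<k/m$. Moreover, $H_i=H_{i-1}$ if $\ee_{x_i}$ is an affine combination of the earlier vectors, and this fails for at most $m$ values of $i$. So $|H(x)\setminus H_s|<k$, and $H_s$ contains a neighbour of $x$.

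For a neighbour $y$ of $x$, the number of points $z$ with $(x,z)\in R_j$ and $y\notin H(z)$ is a sum of intersection numbers $p^1_{ji}$, so it does not depend on $y$. We have just seen that it is zero for one $y$. Hence $N(x)\subset H(x')$. Since $\sum_{y\in N(x)}\ee_y=\theta\ee_x$, we get
\[
\theta\<\ee_{x'},\ee_x\>=kc=\theta\<\ee_x,\ee_x\>.
\]
Thus $\ee_x=\ee_{x'}$, which proves \eqref{eq:gap}.

We finish with the sampling argument of Dudley \cite{D}. Let $\nu\geq2$ be the number of distinct vectors $\ee_x$, and choose $T=\lceil2Cm\log\nu\rceil$ points of $\Omega$ uniformly and independently. A set $H(x)\setminus H(x')$ as in \eqref{eq:gap} is missed with probability at most $e^{-T/(Cm)}\leq\nu^{-2}$. So there is a set $Y$ of at most $T$ points for which $H(x)\cap Y$ takes $\nu$ different values. The vectors $\ee_y$ with $y\in H(x)\cap Y$ lie in an affine hyperplane of the eigenspace. Their affine span determines $H(x)\cap Y$, and it is spanned by at most $m$ of them. Therefore
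\[
\nu\leq(T+1)^m\leq(2Cm\log\nu+2)^m,
\]
and this bounds $\nu$.
\end{proof}

The next lemma is a regularity lemma in which the partition is a congruence and there are no exceptional pairs. The iteration is modelled on spectral proofs of the regularity lemma, see, e.g., \cite{S}.

\begin{lemma}\label{lem:reg}
For $C\geq1$ and $0<\gamma<1$, there is a number $\nu(C,\gamma)$ with the following property. If $n\leq Ck$, then there is a congruence with at most $\nu(C,\gamma)$ fibres, of size $f$ say, such that any two sets $Y\subset F$ and $Y'\subset F'$ of size at least $\gamma f$ in adjacent fibres $F,F'$ are joined by an edge.
\end{lemma}

\begin{proof}
We define a sequence of congruences, the $i$th having at most $\nu_i$ fibres, where $\nu_i$ depends only on $C,\gamma,i$. We start with $\Omega\times\Omega$ and $\nu_0=1$. Given the $i$th congruence, let $\eta_i=\gamma/(2\nu_i)$. The next congruence is its intersection with the $\theta$-congruences of all eigenvalues with $|\theta|\geq\eta_ik$. Since $\operatorname{trace}A^2=nk$, these eigenvalues have total multiplicity at most $C/\eta_i^2$. So Lemma~\ref{lem:few} provides $\nu_{i+1}$.

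Let $\Pi_i,\rho_i,\hat A_i$ be as in Fact~\ref{fact:quot} for the $i$th congruence. The range of $I-\Pi_{i+1}$ is orthogonal to all the eigenspaces just used, so the operator norm satisfies
\begin{equation}\label{eq:norm}
\|A-A\Pi_{i+1}\|<\eta_ik.
\end{equation}
All the $\rho_i$ lie in $[1/C,1]$. Hence $\rho_i\geq(1-\gamma/2)\rho_{i+1}$ for some $i$ that is bounded in terms of $C$ and $\gamma$. We show that the $i$th congruence has the required property.

Let $F,F',Y,Y'$ be as in the statement. We have $\rho_{i+1}\hat A_{i+1}\Pi_i=A\Pi_i=\rho_i\hat A_i$. So each row of the $F\times F'$ block of $\hat A_{i+1}$ has $f\rho_i/\rho_{i+1}$ ones, and hence at most $\gamma f/2\leq|Y'|/2$ zeros. Using $\rho_{i+1}\geq k/n$ and $f\geq n/\nu_i$, we get
\[
\one_Y^\tp A\Pi_{i+1}\one_{Y'}\geq\frac kn\cdot\frac{|Y||Y'|}2\geq\eta_ik\sqrt{|Y||Y'|}.
\]
Together with \eqref{eq:norm}, this gives $\one_Y^\tp A\one_{Y'}>0$.
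\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $C$ be the constant of Theorem~\ref{thm:sparse}, and let $\gamma=1/(8C)$ and $n_0=\nu(C,\gamma)$. Suppose that $\kappa<k$, and take a minimum cut $(U_1,S,U_2)$. Then $n<Ck$, so we can take a congruence as in Lemma~\ref{lem:reg}. By Lemma~\ref{lem:cut} we have $u_i>k/4>2\gamma n$. Hence each $U_i$ has more than $2\gamma f$ points in some fibre.

If there were only one fibre, then Lemma~\ref{lem:reg} would give an edge between $U_1$ and $U_2$. So the congruence defines a quotient $\bar\Gamma$ with at most $n_0$ vertices. By Fact~\ref{fact:quot}, its valency $\bar k$ satisfies $k=\bar k\rho f$. We assume that $\kappa(\bar\Gamma)=\bar k$, and derive a contradiction.

Let $\bar U_1,\bar U_2$ be non-empty sets of fibres, possibly overlapping, such that no member of $\bar U_1$ is adjacent to a member of $\bar U_2$. Then there is a set $\bar S$ of at least $\bar k$ fibres outside $\bar U_1\cup\bar U_2$, each of which is adjacent to a member of $\bar U_1$. Indeed, if the two sets share a fibre, then we take its neighbours. Otherwise we take $\partial\bar U_1$, which disconnects $\bar\Gamma$. We will choose $\bar U_1,\bar U_2$ so that every fibre in $\bar S$ has at least $\rho f$ points in $S$.

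First, assume that $\rho\leq1-2\gamma$. Let $\bar U_i$ consist of the fibres with at least $\gamma f$ points in $U_i$. These sets are non-empty, and Lemma~\ref{lem:reg} shows that no edge of $\bar\Gamma$ joins them. Every fibre outside $\bar U_1\cup\bar U_2$ has more than $(1-2\gamma)f\geq\rho f$ points in $S$.

Next, assume that $\rho>1-2\gamma$. Let $\bar U_i$ consist of the fibres with more than $(1-\rho)f$ points in $U_i$. These sets are again non-empty. If a fibre is adjacent to a member of $\bar U_1$, then each of its vertices has a neighbour in $U_1$ by Fact~\ref{fact:quot}, so the fibre does not meet $U_2$. In particular, no edge of $\bar\Gamma$ joins $\bar U_1$ and $\bar U_2$. A fibre in $\bar S$ has no point in $U_2$ and at most $(1-\rho)f$ points in $U_1$, so it has at least $\rho f$ points in $S$.

In both cases we get $\kappa=|S|\geq\bar k\rho f=k$, a contradiction. Therefore $\bar\Gamma$ is a counterexample to Conjecture~\ref{conj}. This proves the first assertion, and (ii) follows. If the scheme is primitive, then the congruence must be $R_0$, so $n\leq n_0$. This proves (i).
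\qed

\end{document}
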